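\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{pivthm}{Pivato's Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{remarks}{Remarks}

\newcommand{\ZD}{\mathbb{Z}^D}
\newcommand{\RD}{\mathbb{R}^D}
\newcommand{\AZD}{\mathcal{A}^{\mathbb{Z}^D}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\dB}{\mathbb{B}}
\newcommand{\dG}{\mathbb{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\fe}{\mathsf{e}}
\newcommand{\fv}{\mathsf{v}}
\newcommand{\fx}{\mathsf{x}}
\newcommand{\fz}{\mathsf{z}}
\newcommand{\Cloc}{\mathcal{C}_{\mathrm{loc}}}
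\newcommand{\Cinv}{\mathcal{C}_{\mathrm{inv}}}
\newcommand{\Hloc}{\mathcal{H}_{\mathrm{loc}}}
\newcommand{\Hinv}{\mathcal{H}_{\mathrm{inv}}}
\newcommand{\Heq}{\mathcal{H}_{\mathrm{eq}}}
\newcommand{\Hdy}{\mathcal{H}_{\mathrm{dy}}}
\newcommand{\Ext}{\mathrm{Ext}}

\title{A short proof that poles persist under cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gA\subseteq\AZD$ be a subshift, and let $\Phi$ be a cellular
automaton which maps $\gA$ into itself. A defective configuration has a
\emph{pole} if some locally determined cocycle of $\gA$ is nonzero on cycles
lying arbitrarily far from the defect. Pivato proved that poles persist under
$\Phi$, provided that $\gA$ has finite type, $\Phi$ acts surjectively on
invariant cohomology, and certain Ext groups vanish. We give a short direct
proof, in which one cycle witnesses the pole both before and after $\Phi$ is
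applied. It needs neither the Universal Coefficient Theorem nor the cohomology
of the complement of the defect, and it removes the finite type and Ext
hypotheses.

\medskip
{\footnotesize\noindent
\textbf{MSC:} 37B15 (primary), 37B51, 37A20 (secondary).\\
\textbf{Keywords:} Cellular automaton, subshift, defect, pole, cocycle,
tile complex.}
\end{abstract}

A cellular automaton which preserves a subshift is often unable to repair a
flaw in it: the flaw may move and change shape, but it never goes away. Pivato
\cite{Spectral,Piv} set up a general language for such \emph{defects}, and in
\cite{Piv} he explained their persistence by invariants descended from the
tiling groups and cocycles of \cite{CL,GP,Sch}. That paper culminates in the
following result, which treats all codimensions at once. (The terms are
recalled in \S\ref{S:defect} and \S\ref{S:inv}.)

\begin{pivthm}[{\cite[Theorem 4.10]{Piv}}]
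Let $\Phi$ be a cellular automaton mapping a subshift of finite type $\gA$
into itself, let $\sG$ be an abelian group, and let $0\le d\le D$. Then $\Phi$
induces an endomorphism of $\Hinv^d(\gA,\sG)$. If this endomorphism is onto,
then:
\begin{itemize}
\item[\rm[i]] A projective $(\sG,d)$-pole of $\ba$ gives rise to one of
$\Phi(\ba)$, provided that
$\Ext\bigl(\mathcal{H}_{d-1}[\bG_r(\Phi(\ba))],\sG\bigr)=0$ for all large $r$.
\item[\rm[ii]] Such poles are $\Phi$-persistent when $d=1$ or $d=D$.
\item[\rm[iii]] Such poles are $\Phi$-persistent when $\sG$ is the additive
group of a field.
\end{itemize}
\end{pivthm}

The proof in \cite{Piv} is the only one we know of. It turns the pole into a
cohomology class of the unflawed region, passes to a direct limit, moves the
class across a commuting square, and then recovers a pole by the Universal
Coefficient Theorem. This suggests two questions:
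\begin{enumerate}
\item\label{Q:detour} Is the passage through the cohomology of the unflawed
region necessary?
\item\label{Q:ext} Is the Ext hypothesis necessary?
\end{enumerate}
The answer to both is no. A pole comes with a cycle $\zeta$ on which a cocycle
$C$ is nonzero, and we simply keep this cycle. If $C=\Phi^*C'+\delta B$ on
$\gA$, then the same identity holds in $\ba$ far from the defect, because it
involves only finite blocks. Hence $C(\zeta,\ba)=C'(\zeta,\Phi(\ba))$. It
remains only to see that $\Hinv^d$ is the cohomology of locally determined
cochains, and this comes down to knowing how much of a configuration is
recorded by one cell of a tile complex.

Both steps have antecedents. The first extends to every degree the computation
which Pivato makes for one-dimensional cocycles
\cite[Lemma 2.10, Proposition 2.11]{Piv}. The second uses his comparison map
\cite[Lemma 4.13]{Piv}, but argues as Sadun \cite{Sad} does in showing that the
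pattern-equivariant cochains of a tiling (an idea going back to Kellendonk
\cite{Kel}) are the pullbacks of cochains on G\"ahler's approximants.
Cohomology classes were used as charges of matching faults in quasicrystals by
Kalugin \cite{Kal}. No result of these papers is assumed below.

In \S\ref{S:defect} we recall defects and poles. In \S\ref{S:residue} we
answer questions \#\ref{Q:detour} and \#\ref{Q:ext}, and in \S\ref{S:inv} we
deduce Pivato's Theorem in a stronger form, Theorem~\ref{main}. The whole proof
consists of Lemma~\ref{local}, Theorem~\ref{residue}, Lemma~\ref{cells} and
Theorem~\ref{compare}(a). In \S\ref{S:other}, which is not needed for it, we
apply the same two lemmas to nonabelian poles and homotopy defects.

\paragraph*{Preliminaries \& Notation:}
We write $\sigma$ for the shift action on $\AZD$, where $\mathcal{A}$ is finite
and $\sigma^\fz(\ba)_\fx=a_{\fx+\fz}$. Put $\dB(\fz,r):=\fz+[-r...r]^D$. A
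function of $\ba$ is \emph{local}, with \emph{radius} $\rho$, if it depends
only on the block $\ba_{\dB(0,\rho)}$. Throughout, $\gA\subseteq\AZD$ is an
arbitrary subshift, and $\gA_{(r)}$ is the set of blocks $\ba_{\dB(0,r)}$ with
$\ba\in\gA$; these blocks and their translates are \emph{admissible}. Also,
$\Phi:\AZD\to\AZD$ is a cellular automaton with $\Phi(\gA)\subseteq\gA$, and
$q$ is a radius for the function $\ba\mapsto\Phi(\ba)_0$.

The cubes $\bQ_\fz:=\fz+[0,1]^D$ and their faces make $\RD$ into a cell
complex. Let $\bY^d$ be its set of $d$-cells, oriented in a
translation-invariant way, and let $\fv(y)$ be the corner of the cell $y$ with
the least coordinates. \emph{Chains} are finite integer combinations of cells,
and $\zeta$ is a \emph{cycle} if $\partial\zeta=0$. The only topological fact
used in \S\S\ref{S:defect}--\ref{S:inv} is that, for $d\ge1$, every $d$-cycle in
$\RD$ is a boundary.

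\section{Defects and Poles}\label{S:defect}

\subsection{Defects}
The \emph{unflawed region} of range $r$ of $\ba\in\AZD$ is
\[
\dG_r(\ba):=\{\fz\in\ZD\;;\;\ba_{\dB(\fz,r)}\text{ is admissible}\}.
\]
These sets decrease with $r$. Since subblocks of admissible blocks are
admissible,
\begin{equation}\label{nested}
\fz\in\dG_{r+\rho}(\ba)\quad\Longrightarrow\quad
\dB(\fz,\rho)\subseteq\dG_r(\ba).
\end{equation}
Let $\bG_r(\ba)$ be the complex of cells with all their corners in
$\dG_r(\ba)$. (In \cite{Piv} only full cubes and their faces are used. By
(\ref{nested}), that complex lies between $\bG_{r+1}(\ba)$ and $\bG_r(\ba)$, so
the choice does not affect the definitions below.)

We call $\ba$ \emph{defective} if $\ba\notin\gA$ but every $\dG_r(\ba)$ is
nonempty. The defect is \emph{essential} if, for every $r$, no element of $\gA$
agrees with $\ba$ on $\dG_r(\ba)$. It is \emph{$\Phi$-persistent} if
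$\Phi^t(\ba)$ is defective for all $t\ge0$.

\begin{lemma}\label{local}
Let $\ba\in\AZD$.
\begin{itemize}
\item[\bf(a)] Let $f,g$ be local functions of radius $\rho$ on $\AZD$, with
values in any set. If $f=g$ on $\gA$, then $f(\sigma^\fz\ba)=g(\sigma^\fz\ba)$
for all $\fz\in\dG_\rho(\ba)$.
\item[\bf(b)] $\dG_{r+q}(\ba)\subseteq\dG_r(\Phi(\ba))$ for all $r$
{\rm(cf.\ \cite[Proposition 1.2]{Piv})}.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(a)} Choose $\ba'\in\gA$ agreeing with $\ba$ on $\dB(\fz,\rho)$. Then
$f(\sigma^\fz\ba)=f(\sigma^\fz\ba')=g(\sigma^\fz\ba')=g(\sigma^\fz\ba)$.

\textbf{(b)} If $\ba'\in\gA$ agrees with $\ba$ on $\dB(\fz,r+q)$, then
$\Phi(\ba')\in\gA$ agrees with $\Phi(\ba)$ on $\dB(\fz,r)$.
\end{proof}

\subsection{Local cochains and poles}
Let $(\sG,+)$ be an abelian group. A \emph{local $d$-cochain} on $\gA$ is a
function $C:\bY^d\times\gA\to\sG$ such that each $C(y,\cdot)$ is local, and
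which is \emph{equivariant}:
\[
C(y+\fz,\ba)=C(y,\sigma^\fz\ba).
\]
There are finitely many cells up to translation, so $C$ has a \emph{radius}
$\rho$ such that $C(y,\ba)$ always depends only on $y$ and
$\ba_{\dB(\fv(y),\rho)}$. We extend $C$ additively to chains, and define local
cochains $\delta C$ and $\Phi^*C$ by
\[
\delta C(\beta,\ba):=C(\partial\beta,\ba),\qquad
\Phi^*C(\zeta,\ba):=C(\zeta,\Phi(\ba)).
\]
The local cochains form a complex $\Cloc$ under $\delta$. Its cohomology
$\Hloc^d(\gA,\sG)$ is the group written ${}_\infty\Heq^d(\gA,\sG)$ in
\cite{Piv}. Since $\Phi^*\delta=\delta\Phi^*$, the map $\Phi^*$ acts on
$\Hloc^d(\gA,\sG)$. We write $C\approx C'$ for cohomologous cocycles.

It is convenient to extend each local cochain on $\gA$ to a local cochain on
all of $\AZD$, say by giving it the value $0$ on inadmissible blocks. Applying
Lemma~\ref{local}(a) to the finitely many functions $E(y,\cdot)$ with
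$\fv(y)=0$, we get:
\begin{equation}\label{transfer}
\parbox{0.82\textwidth}{\emph{If a local cochain $E$ on $\AZD$ of radius $\rho$
vanishes on $\gA$, then $E(y,\ba)=0$ for every $\ba\in\AZD$ and every cell $y$
of $\bG_\rho(\ba)$.}}
\end{equation}
In particular, for large $r$, the values of $C(\cdot,\ba)$ on $\bG_r(\ba)$ do
not depend on the extension.

Let $C$ be a local $d$-cocycle on $\gA$. Then $\ba$ has a \emph{projective
$C$-pole} if, for all large $r$, there is a $d$-cycle $\zeta$ in $\bG_r(\ba)$
whose \emph{residue} $C(\zeta,\ba)$ is nonzero. It has a \emph{projective
$(\sG,d)$-pole} if this holds for some such $C$.

\begin{example}
(\emph{Ice}; cf.\ \cite[Example 4.8]{Piv}.) Let $D\ge2$ and
$\mathcal{A}=\{\pm1\}^D$. Read the $i$th coordinate $a^i_\fz$ of $a_\fz$ as the
flux from $\bQ_{\fz-\fe_i}$ into $\bQ_\fz$, where $\fe_i$ is the $i$th unit
vector. Let $\gA$ consist of the configurations with zero net flux out of every
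cube. Flux is then a local $(D-1)$-cocycle $C$. Define $\ba$ by $a^i_\fz=-1$ if
$\fz=n\fe_i$ with $n\le0$, and $a^i_\fz=+1$ otherwise. On a box which misses
$0$, each $a^i$ is constant along lines parallel to $\fe_i$, so the block is
admissible. Thus, for $n>r$, the boundary of $[-n,n]^D$ lies in $\bG_r(\ba)$.
Its residue is $2D$, so $\ba$ has a projective $C$-pole.\hfill$\diamondsuit$
\end{example}

\section{Conservation of Residues}\label{S:residue}

All of the dynamics in Pivato's Theorem is contained in part (a) of the next
result.

\begin{thm}\label{residue}
Let $C,C'$ be local $d$-cocycles on $\gA$, and let $\ba$ have a projective
$C$-pole.
\begin{itemize}
\item[\bf(a)] If $C\approx\Phi^*C'$, then $\Phi(\ba)$ has a projective
$C'$-pole.
\item[\bf(b)] If $d\ge1$, then $\ba$ has an essential defect.
\end{itemize}
\end{thm}

\begin{proof}
\textbf{(a)} Write $C=\Phi^*C'+\delta B$ on $\gA$, with $B$ local. Extend
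$C$, $C'$ and $B$ to $\AZD$. Then $E:=C-\Phi^*C'-\delta B$ is a local cochain
on $\AZD$ which vanishes on $\gA$. For any large $r$, take a cycle $\zeta$ in
$\bG_{r+q}(\ba)$ with $C(\zeta,\ba)\ne0$. By (\ref{transfer}) we have
$E(\zeta,\ba)=0$, so
\[
C'(\zeta,\Phi(\ba))\;=\;C(\zeta,\ba)-B(\partial\zeta,\ba)
\;=\;C(\zeta,\ba)\;\ne\;0.
\]
By Lemma~\ref{local}(b), $\zeta$ lies in $\bG_r(\Phi(\ba))$.

\textbf{(b)} (We follow \cite[Proposition 4.9]{Piv}.) Having a pole forces
every $\dG_r(\ba)$ to be nonempty. Suppose that $\ba'\in\gA$ agrees with $\ba$
on $\dG_r(\ba)$ for some $r$; this includes the case $\ba\in\gA$. Let $\rho$ be
a radius of $C$, let $\zeta$ be any $d$-cycle in $\bG_{r+\rho}(\ba)$, and write
$\zeta=\partial\beta$ in $\RD$. By (\ref{nested}),
$C(\zeta,\ba)=C(\zeta,\ba')=\delta C(\beta,\ba')=0$. So $\ba$ has no projective
$C$-pole, a contradiction.
\end{proof}

\begin{remarks}
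(a) If $d=0$ and every $0$-chain counts as a cycle, as in \cite{Piv}, then even
elements of $\gA$ can have poles, so persistence can only refer to the pole
itself. If one admits only $0$-chains whose coefficients sum to zero, then
cycles are again boundaries, and part (b) holds for $d=0$ too. Part (a) holds
under either convention.

(b) Part (a) can be used when $\Phi^*$ is not onto. For example, if
$\sG=\mathbb{Z}$ and $\Phi^*C\approx kC$ with $k\ne0$, then projective
$C$-poles persist, since each is also a $kC$-pole.\hfill$\diamondsuit$
\end{remarks}

\section{Local vs.\ Invariant Cohomology}\label{S:inv}

The hypothesis of Pivato's Theorem is phrased in terms of tile complexes, so we
must translate it. For $r\ge1$, take one copy $(\fz,w)$ of the cube $\bQ_\fz$
for each $\fz\in\ZD$ and $w\in\gA_{(r)}$, and regard $w$ as a pattern on
$\dB(\fz,r)$. Glue $(\fz,w)$ to $(\fz+\fe_i,w')$ along the facet
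$\bQ_\fz\cap\bQ_{\fz+\fe_i}$ whenever $w$ and $w'$ agree on the overlap of their
domains. The result is the \emph{tile complex} $\bX_r$. Each of its cells lies
over a cell of $\RD$ and is oriented accordingly. Translations
$\Xi^\fx(\fz,w):=(\fz+\fx,w)$ act on $\bX_r$, and the $\Xi$-invariant
$\sG$-valued cellular cochains form a complex $\Cinv(\bX_r)$.

If two blocks of radius $r+q$ agree on their overlap, then so do their
$\Phi$-images, which have radius $r$. Hence $(\fz,w)\mapsto(\fz,\Phi(w))$
defines a cellular map $\Phi_*:\bX_{r+q}\to\bX_r$. The identity automaton, with
$q=1$, gives the forgetful map $\tau_r:\bX_{r+1}\to\bX_r$. The \emph{invariant
cohomology} of $\gA$ is the direct limit
\[
\Hinv^d(\gA,\sG):=\varinjlim_r\,\mathcal{H}^d\bigl(\Cinv(\bX_r)\bigr)
\]
along the maps $c\mapsto c\circ\tau_r$. We can now state our main result.

\begin{thm}\label{main}
Let $\gA\subseteq\AZD$ be any subshift, let $\Phi$ be a cellular automaton with
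$\Phi(\gA)\subseteq\gA$, let $\sG$ be any abelian group, and let $0\le d\le D$.
\begin{itemize}
\item[\bf(a)] The maps $c\mapsto c\circ\Phi_*$ induce an endomorphism
$\Hinv^d\Phi$ of $\Hinv^d(\gA,\sG)$.
\item[\bf(b)] Suppose $\Hinv^d\Phi$ is onto. If $\ba$ has a projective
$(\sG,d)$-pole, then so does $\Phi^t(\ba)$ for every $t\ge0$. For $d\ge1$, every
$\Phi^t(\ba)$ has an essential defect; in particular, the defect of $\ba$ is
$\Phi$-persistent.
\end{itemize}
\end{thm}

Part (b) contains all three cases [i]--[iii] of Pivato's Theorem. We derive it
from the following comparison, which is \cite[Theorems 4.4 and 4.11]{Piv}
together with compatibility with $\Phi$. Here $\Heq^d$ is defined like
$\Hloc^d$, for a topological group $\sG$, with `continuous' in place of
`local'. Also, $\Hdy^1$ is the group of continuous functions
$K:\ZD\times\gA\to\sG$ satisfying
$K(\fx+\fz,\ba)=K(\fx,\sigma^\fz\ba)+K(\fz,\ba)$, modulo those of the form
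$h(\sigma^\fz\ba)-h(\ba)$ with $h$ continuous.

\begin{thm}\label{compare}
Let $\gA$ be any subshift and let $\sG$ be an abelian group.
\begin{itemize}
\item[\bf(a)] There is a canonical isomorphism
$\Hinv^d(\gA,\sG)\cong\Hloc^d(\gA,\sG)$, under which the maps
$c\mapsto c\circ\Phi_*$ induce $\Phi^*$.
\item[\bf(b)] $\Heq^1(\gA,\sG)\cong\Hdy^1(\gA,\sG)$. If $\sG$ is discrete, then
$\Hloc^d(\gA,\sG)=\Heq^d(\gA,\sG)$ for all $d$.
\end{itemize}
\end{thm}

The proof rests on a description of the cells of $\bX_r$. Given a cell $y$ of
$\RD$ and $\ba\in\gA$, choose $\fz$ with $y\subseteq\bQ_\fz$, and let
$s_r(y,\ba)$ be the face over $y$ of the cube $(\fz,\ba_{\dB(\fz,r)})$.

\begin{lemma}\label{cells}
\textbf{\upshape(a)} $s_r(y,\ba)$ does not depend on $\fz$, and every cell of
$\bX_r$ has this form. Moreover,
\[
\partial s_r(y,\ba)=s_r(\partial y,\ba),\qquad
s_r(y+\fx,\ba)=\Xi^\fx s_r(y,\sigma^\fx\ba),\qquad
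\Phi_*s_{r+q}(y,\ba)=s_r(y,\Phi(\ba)).
\]
\textbf{\upshape(b)} The cell $s_r(y,\ba)$ is determined by $y$ and
$\ba_{\dB(\fv(y),r)}$, and it determines $y$ and $\ba_{\dB(\fv(y),r-1)}$.
\end{lemma}

\begin{proof}
The points $\fz$ with $y\subseteq\bQ_\fz$ form a box $\mathbb{U}$, with
$\fv(y)\in\mathbb{U}\subseteq\dB(\fv(y),1)$.

\textbf{(a)} Any two points of $\mathbb{U}$ are joined by unit steps within
$\mathbb{U}$. At each step, the two cubes labelled by $\ba$ are glued along a
facet containing $y$. So the choice of $\fz$ does not matter. Every cell arises,
because every admissible block extends to an element of $\gA$. Each of the three
identities follows by computing both sides in a single cube.

\textbf{(b)} For the first claim, take $\fz=\fv(y)$. For the second, note that
$\dB(\fv(y),r-1)\subseteq\dB(\fz,r)$ for every $\fz\in\mathbb{U}$. Hence two
cubes glued along a facet containing $y$ carry the same pattern on
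$\dB(\fv(y),r-1)$. Faces over $y$ are identified only through sequences of such
gluings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
\textbf{(a)} For a cochain $c$ on $\bX_r$, put $\widehat c:=c\circ s_r$. By
Lemma~\ref{cells}(a), the map $c\mapsto\widehat c$ is injective and commutes
with $\delta$, and $c$ is invariant exactly when $\widehat c$ is equivariant. In
that case $\widehat c$ is local, by Lemma~\ref{cells}(b). The third identity in
Lemma~\ref{cells}(a) gives
\begin{equation}\label{natural}
\widehat{c\circ\Phi_*}=\Phi^*\widehat c,\qquad\text{and in particular}\qquad
\widehat{c\circ\tau_r}=\widehat c.
\end{equation}
Thus the complexes $\Cinv(\bX_r)$ are identified with an increasing sequence of
subcomplexes of $\Cloc$. Their union is $\Cloc$, since a local cochain of radius
$r-1$ factors through $s_r$, by Lemma~\ref{cells}(b). So every local cocycle
belongs to one of these subcomplexes, and if it is a coboundary in $\Cloc$, then
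it is already a coboundary in one of them. That is, the induced map
$\Hinv^d\to\Hloc^d$ is onto and one-to-one. By (\ref{natural}),
$c\mapsto c\circ\Phi_*$ is the restriction of $\Phi^*$ to these subcomplexes.

\textbf{(b)} Given an equivariant $1$-cocycle $C$, put
$K(\fz,\ba):=C(\gamma,\ba)$ for an edge path $\gamma$ from $0$ to $\fz$. This is
independent of $\gamma$ because cycles are boundaries, and concatenating paths
gives the equation for $K$. Conversely, given $K$, assign to the edge from $\fx$
to $\fx'$ the value $K(\fx',\ba)-K(\fx,\ba)=K(\fx'-\fx,\sigma^\fx\ba)$. The left
side shows that this is a cocycle, and the right side that it is equivariant.
The two constructions are mutually inverse. They match up coboundaries, since
the equivariant $0$-cochains are the functions
$(\fz,\ba)\mapsto h(\sigma^\fz\ba)$. Finally, by compactness, a function from
$\gA$ to a discrete set is continuous if and only if it is local.
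\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is contained in Theorem~\ref{compare}(a), which also shows that
$\Phi^*$ maps $\Hloc^d$ onto itself when $\Hinv^d\Phi$ is onto. Every local
$d$-cocycle is then cohomologous to some $\Phi^*C'$. Now apply
Theorem~\ref{residue}(a) $t$ times, and then Theorem~\ref{residue}(b).
\end{proof}

\begin{remarks}
(a) We never need an isomorphism at each fixed radius, as in
\cite[Proposition 4.12]{Piv}. The loss of one unit of radius in
Lemma~\ref{cells}(b) disappears in the union.

(b) In \cite{Piv}, case [iii] is deduced from [i] on the ground that
$\Ext(\cdot,\sG)$ vanishes when $\sG$ is a field. This is true in characteristic
zero, but $\Ext(\mathbb{Z}/p,\mathbb{Z}/p)\cong\mathbb{Z}/p$.
Theorem~\ref{main} establishes [iii] in every
characteristic.\hfill$\diamondsuit$
\end{remarks}

\section{Nonabelian Poles and Homotopy Defects}\label{S:other}

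Lemmas~\ref{local} and~\ref{cells} also yield Theorems 2.8 and 3.7, Proposition
2.11(b) and Corollary 3.8 of \cite{Piv}. Here our arguments are condensed forms
of Pivato's own.

A \emph{base ray} for $\ba$ is an infinite edge path $\omega$ which eventually
stays in each $\bG_r(\ba)$. By Lemma~\ref{local}(b), it is also a base ray for
$\Phi(\ba)$. Homotopy groups will be based far out along the ray, with different
base points identified by sliding along it.

\subsection{Nonabelian poles}
Let $(\sG,\cdot)$ be a discrete group, and let $K:\ZD\times\gA\to\sG$ be a
continuous cocycle, so that $K(\fx+\fz,\ba)=K(\fx,\sigma^\fz\ba)K(\fz,\ba)$.
Extend the functions $K(\pm\fe_i,\cdot)$ to local functions on $\AZD$. For an
edge path $\gamma=(\fz_0,\dots,\fz_N)$, put
\[
K(\gamma,\ba):=K(\fz_N-\fz_{N-1},\sigma^{\fz_{N-1}}\ba)\cdots
K(\fz_1-\fz_0,\sigma^{\fz_0}\ba).
\]
This is trivial if $\gamma$ is closed and $\ba\in\gA$. Apply
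Lemma~\ref{local}(a) to the loops which go around one square, or back and forth
along one edge. It shows that, for any $\ba$ and large $r$, the value
$K(\gamma,\ba)$ is unchanged by homotopies of $\gamma$ in $\bG_r(\ba)$ which fix
the endpoints. So if $(\gamma_r)\in\varprojlim\pi_1(\bG_r(\ba),\omega)$, then the
elements $K(\gamma_r,\ba)$ are conjugate for large $r$. Their conjugacy class is
the \emph{$K$-residue} of $(\gamma_r)$, and $\ba$ has a \emph{$K$-pole} if some
$K$-residue is nontrivial.

\begin{prop}
\textbf{\upshape(a)} A $K$-pole is an essential defect.

\textbf{\upshape(b)} Suppose that
$K(\fz,\cdot)=(h\circ\sigma^\fz)\,K'(\fz,\Phi(\cdot))\,h^{-1}$ on $\gA$ for all
$\fz$, where $K'$ is a continuous cocycle and $h:\gA\to\sG$ is continuous. Then
each $K$-residue of $\ba$ is a $K'$-residue of $\Phi(\ba)$. Hence poles persist
if $\Phi^*$ is onto on cohomology classes.

\textbf{\upshape(c)} If $\sG$ is abelian, then the residue depends only on the
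class of $K$, and it is a homomorphism in each of $K$ and $(\gamma_r)$.
\end{prop}

\begin{proof}
\textbf{(a)} If $\ba'\in\gA$ agrees with $\ba$ on some unflawed region, then
(\ref{nested}) shows that $K(\gamma_r,\ba)=K(\gamma_r,\ba')$ for large $r$, and
the latter is trivial.

\textbf{(b)} Extend $h$ to a local function. By Lemma~\ref{local}(a), for large
$r$ the assumed identity holds along every edge of $\bG_r(\ba)$. Multiplying
around $\gamma_r$, we find that $K(\gamma_r,\ba)$ is conjugate to
$K'(\gamma_r,\Phi(\ba))$. By Lemma~\ref{local}(b), the sequence
$(\gamma_{r+q})$ lies in $\varprojlim\pi_1(\bG_r(\Phi(\ba)),\omega)$.

\textbf{(c)} The first claim is the computation in (b) with $\Phi$ the identity.
The second is immediate from the product defining $K(\gamma,\ba)$.
\end{proof}

\subsection{Homotopy and (co)homology defects}
If $y$ is a cell of $\bG_{r+1}(\ba)$, then by (\ref{nested}) every cube
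containing $y$ receives an admissible $r$-block from $\ba$. So the definition of
$s_r(y,\ba)$ and the proof of its three identities still apply, and we obtain a
cellular map $s^\ba_r:\bG_{r+1}(\ba)\to\bX_r$.

Let $F$ be $\pi_k$, $\mathcal{H}_k(\cdot,\sG)$ or $\mathcal{H}^k(\cdot,\sG)$,
with $\sG$ abelian. For $\pi_k$, base each space on $\omega$ or its image. (In
\cite{Piv} the groups $\pi_k(\gA)$ are assumed to be independent of base point;
we keep the rays instead.) Apply $F$ to $s^\ba_r$, to $\Phi_*$, and to the
inclusion $\iota:\bG_{r+q+1}(\ba)\to\bG_{r+1}(\Phi(\ba))$, and take limits in
$r$, inverse or direct according to the variance of $F$. Call the results
$F\ba$, $F\Phi$ and $F\iota$. The map $F\ba$ is the \emph{signature} of $\ba$.

\begin{prop}
Let $\bb=\Phi(\ba)$. These limits are well defined, and
$F\Phi\circ F\ba=F\bb\circ F\iota$, with the compositions reversed for
cohomology. Suppose $F\Phi$ is injective {\rm(}for cohomology,
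surjective{\rm)} and $F\ba$ is nontrivial. Then $F\bb$ is nontrivial, and
$\bb\notin\gA$ if $k\ge1$.
\end{prop}

\begin{proof}
The third identity of Lemma~\ref{cells}(a) says that
$\Phi_*\circ s^\ba_{r+q}=s^\bb_r\circ\iota$ as maps of spaces. Taking $\Phi$ to
be the identity shows that the maps $s^\ba_r$ are compatible as $r$ varies. The
maps $\Phi_*$ and $\iota$ are compatible by their definitions. So we may apply
$F$ and pass to the limit. Under the stated hypotheses the left side of the
resulting equation is nontrivial, and hence so is $F\bb$. If $\bb\in\gA$, then
every $\bG_r(\bb)=\RD$ is contractible, so $F\bb$ is trivial for $k\ge1$.
\end{proof}

\subsection*{Conclusion:}
Poles persist because an identity between local functions on $\gA$ remains true
far from a defect. We end with two questions which this leaves open.

1. For which $\gA$ and $\Phi$ is $\Phi^*$ onto? This was asked in \cite{Piv}.
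By Theorem~\ref{residue}, it would be enough for persistence to decide whether a
given class lies in the image of $(\Phi^t)^*$ for every $t$.

2. We have not treated the `gaps' of \cite[\S2.3]{Piv}, which are domain
boundaries detected by the growth of a cocycle along open paths. Can they be
described by residues on suitable relative cycles?

\begin{thebibliography}{Piv07b}

\bibitem[CL90]{CL}
J.~H. Conway and J.~C. Lagarias.
Tiling with polyominoes and combinatorial group theory.
\emph{J. Combin. Theory Ser. A} 53 (1990), 183--208.

\bibitem[GP95]{GP}
W.~Geller and J.~Propp.
The projective fundamental group of a $\mathbb{Z}^2$-shift.
\emph{Ergodic Theory Dynam. Systems} 15 (1995), 1091--1118.

\bibitem[Kal05]{Kal}
P.~Kalugin.
Cohomology of quasiperiodic patterns and matching rules.
\emph{J. Phys. A} 38 (2005). arXiv:math-ph/0407076.

\bibitem[Kel03]{Kel}
J.~Kellendonk.
Pattern-equivariant functions and cohomology.
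\emph{J. Phys. A} 36 (2003). arXiv:math-ph/0211071.

\bibitem[Piv07a]{Piv}
M.~Pivato.
Algebraic invariants for crystallographic defects in cellular automata.
\emph{Ergodic Theory Dynam. Systems} 27 (2007), 199--240.
arXiv:math/0507167.

\bibitem[Piv07b]{Spectral}
M.~Pivato.
Spectral domain boundaries in cellular automata.
\emph{Fund. Inform.} 78 (2007). arXiv:math/0507091.

\bibitem[Sad07]{Sad}
L.~Sadun.
Pattern-equivariant cohomology with integer coefficients.
\emph{Ergodic Theory Dynam. Systems} 27 (2007), 1991--1998.
arXiv:math/0602066.

\bibitem[Sch98]{Sch}
K.~Schmidt.
Tilings, fundamental cocycles and fundamental groups of symbolic
$\mathbb{Z}^d$-actions.
\emph{Ergodic Theory Dynam. Systems} 18 (1998), 1473--1525.

\end{thebibliography}

\end{document}
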